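\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\D}{\mathcal D}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ii}{\mathrm i}

\title{A Quasi-Polynomial Time Algorithm for Reconstructing\\ Trees of Unknown Shape from Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every ordered tree on $n$ nodes, both its shape and its labels, can be reconstructed from quasi-polynomially many traces in quasi-polynomial time. A trace keeps each node with probability $p$ and replaces each deleted node by its children. This is the tree edit distance model of Davies, R\'acz and Rashtchian \cite{DRR}. Our bound is $\exp(O(p^{-1}\log^C n))$ for an absolute constant $C$. To our knowledge, nothing better than $\exp(O(n^{1/3}))$ was known for trees of arbitrary unknown shape, even for fixed $p$ and unlimited running time. Quasi-polynomial bounds were recently proved for strings \cite{BVW,OA1,OA2}, which covers the case in which the shape is known. Our algorithm solves one semidefinite program per node. We analyze it by passing error bounds through $O(\log\log n)$ scales, using positive semidefiniteness and the Poisson inequality at each scale.
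\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Tree trace reconstruction was introduced by Davies, R\'acz and Rashtchian \cite{DRR}, with branched DNA molecules as a motivation. We receive many damaged copies of one branched object, each missing a random set of pieces, and we want the original.

Formally, let $T$ be a rooted tree in which the children of each node are ordered. It has $n$ nodes besides the root, each with a label in $\{0,1\}$. A \emph{trace} of $T$ is generated as follows:
\begin{itemize}
\item Keep the root, and keep each other node independently with probability $p$.
\item Replace each deleted node, in its parent's list of children, by its own list of children.
\end{itemize}
We see the resulting ordered labeled tree, but not which nodes of $T$ it came from. The goal is to recover $T$ exactly from independent traces.

If $T$ is a path, this is trace reconstruction for strings. For fixed $p$, De, O'Donnell and Servedio \cite{DOS} and Nazarov and Peres \cite{NP} showed that $\exp(O(n^{1/3}))$ traces suffice, and Chase \cite{C} improved this to $\exp(\widetilde O(n^{1/5}))$. Burudgunte, Valiant and Wang \cite{BVW} recently obtained a quasi-polynomial bound. Two later preprints improve the exponent \cite{OA1} and achieve quasi-polynomial running time \cite{OA2}.

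Davies et al.\ \cite{DRR} assume that the shape of $T$ is known, and recover the labels of complete $k$-ary trees and spiders. Maranzatto \cite{M1} observed that for any known shape the problem reduces to strings, by reading the labels in preorder. Maranzatto also took up unknown shapes, by adapting the method of \cite{NP} and by reducing restricted families of trees to strings \cite{M1,M2}. We know of no bound better than $\exp(O(n^{1/3}))$ for an arbitrary shape.

The string results do not apply as a black box, because the usual encodings of a shape do not pass through a deletion channel. If we write $T$ as a string of brackets, then deleting a node removes two brackets that may be far apart. If we list the depths of the nodes, then deleting a node changes the entries of all its descendants. Nevertheless, the quasi-polynomial bound holds for every tree:

\begin{theorem}\label{main}
There are an absolute constant $C$ and an algorithm with the following guarantee. Given $n$, a rational $p\in[1/n,1]$, and independent traces of any ordered labeled tree $T$ with $n$ non-root nodes, it outputs $T$ with probability at least $1-1/n$. It uses $\exp(O(p^{-1}\log^C n))$ traces, and its running time is polynomial in this number and in the bit length of $p$.
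\end{theorem}

\subsection{Moving Between Frequencies}

Deletion acts on generating functions by the substitution $z=1-p+pu$. So traces give good estimates on the disk of radius $p$ centered at $1-p$, while the first unknown coefficient is a value at the origin. Moitra and Saks \cite{MS} used complex analysis to pass from this disk to the origin in lossy population recovery, and \cite{DOS,NP} did so for traces using bounds of Borwein and Erd\'elyi \cite{BE}. For traces, doing this in one step costs $\exp(n^{1/3})$.

We take $O(\log\log n)$ steps instead. Filter a sequence so that only a narrow band around a frequency $\omega$ is left. A product of such filtered sequences varies slowly if their frequencies nearly cancel, so it can be read off from low frequencies. These products in turn determine the filtered sequences. This lets us pass from frequencies of size about $\theta^{3/2}$ to frequencies of size $\theta$, at the cost of raising the error to a constant power.

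The plan of climbing through the scales with products of a bounded number of statistics, and comparing their Fourier phases, is due to Burudgunte, Valiant and Wang \cite{BVW}; see also \cite{OA1}. We prove from scratch the version that trees require. It uses only low-degree polynomials in the ancestor relation, which deletion preserves. It also compares $T$ with an arbitrary solution of a moment relaxation \cite{L}, and not just with a second tree. This is what bounds the running time.

\section{Reductions for Tree Reconstruction}

We may assume that $n$ exceeds any given absolute constant, since for bounded $n$ we can wait for a trace with no deletions. All logarithms are natural.

Number the non-root nodes $1,\dots,n$ in preorder, and let $\dep(j)$ be the number of non-root proper ancestors of $j$. The parent of $j$ is the last $i<j$ with $\dep(i)=\dep(j)-1$, or the root if $\dep(j)=0$. So the depths of nodes $1,\dots,d$ determine the ancestor relation among them. It therefore suffices to solve the following problem for $d=1,\dots,n$:
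\begin{quote}
Given the labels and the ancestor relation on nodes $1,\dots,d-1$, find the label and depth of node $d$.
\end{quote}

We work with complex polynomials in variables $x_j$ and $y_{ij}$, where $i<j\le n$. To evaluate a polynomial at a tree, set $x_j$ to the label of the $j$th node in preorder, and $y_{ij}$ to the indicator that the $i$th node is an ancestor of the $j$th. Set both to $0$ if there is no $j$th node. A variable with an index larger than $n$ stands for the zero polynomial. We write $\bar g$ for $g$ with its coefficients conjugated, and $\|g\|$ for the sum of the absolute values of its coefficients. Then $\|gg'\|\le\|g\|\|g'\|$ and $|g(T)|\le\|g\|$.

For a monomial $\mu$ and an increasing sequence $v$, let $\mu[v]$ be obtained by replacing each index $i$ by $v_i$. Keep each positive integer independently with probability $p$, and let $V_1<V_2<\cdots$ be the survivors. Define a linear operator $\D$ on polynomials by
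\[
\D\mu=\E\,\mu[V].
\]
Clearly $\|\D\mu\|\le1$. Deletion preserves preorder, labels and the ancestor relation on the surviving nodes. Hence $(\D\mu)(T)$ is the expected value of $\mu$ at a trace of $T$, and we can estimate it by sampling.

The polynomials that we will need have small preimages under $\D$. For a monomial $\nu$ whose indices lie in $\{1,\dots,a\}$, and for $|z_1|,\dots,|z_a|<1$, let
\[
Z(\nu;z_1,\dots,z_a)=\sum_{0=v_0<v_1<\dots<v_a}\nu[v]\prod_{l=1}^a z_l^{\,v_l-v_{l-1}-1}.
\]
The sum converges absolutely, to a polynomial of norm at most $\prod_l(1-|z_l|)^{-1}$.

\begin{lemma}\label{inverse}
Let $\theta>0$, and suppose $|z_l|\le1-\theta$ and $|1-z_l|^2\le\frac p2(1-|z_l|)$ for all $l$. Then $Z(\nu;z_1,\dots,z_a)=\D g$ for some $g$ with $\deg g\le\deg\nu$ and $\|g\|\le(4/(p\theta))^a$.
\end{lemma}

\begin{proof}
Write $z_l=1-p+pu_l$. Then
\[
p^2(1-|u_l|^2)=p(1-|z_l|^2)-(1-p)|1-z_l|^2\ge\tfrac p2(1-|z_l|),
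\]
so $1-|u_l|\ge\theta/4$. The polynomial $\D Z(\nu;u_1,\dots,u_a)$ is the expectation of a sum over tuples $v_1<\dots<v_a$ of survivors. In it, $\nu[v]$ is multiplied by one factor $u_l$ for each survivor strictly between $v_{l-1}$ and $v_l$. A tuple survives with probability $p^a$, and each integer in the $l$th gap independently contributes the expected factor $1-p+pu_l=z_l$. So $g=p^{-a}Z(\nu;u_1,\dots,u_a)$ works.
\end{proof}

\section{A Semidefinite Program}

Let $h=\lceil3\log\log n\rceil$ and $m=5^{h+1}=O(\log^5n)$. There are at most $n^{5m}$ monomials of degree at most $2m$. Let $\varepsilon\in(0,1)$ be a rational accuracy, to be chosen later. Draw $O(\varepsilon^{-2}m\log n)$ traces, and let $\widehat\mu$ be the average of $\mu$ over them. By Hoeffding's inequality, with probability at least $1-1/n$,
\begin{equation}\label{good}
|\widehat\mu-(\D\mu)(T)|\le\varepsilon/2\qquad\text{for all $\mu$ of degree at most $2m$.}
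\end{equation}
We assume (\ref{good}) from now on.

To find node $d$, we look for real numbers $\pE\mu$, one for each monomial of degree at most $2m$, and extend $\pE$ linearly to complex polynomials. If all indices of $\mu$ are less than $d$, we fix $\pE\mu$ to the known value $\mu(T)$. In particular $\pE1=1$. The other numbers are unknowns, subject to
\begin{equation}\label{sdp}
\begin{aligned}
|\pE\mu|&\le2&&\text{for }\deg\mu\le2m,\\
|\pE\,\D\mu-\widehat\mu|&\le\varepsilon&&\text{for }\deg\mu\le2m,\\
\big(\pE\,\mu\mu'\big)_{\deg\mu,\,\deg\mu'\le m}+\varepsilon I&\succeq0.
\end{aligned}
\end{equation}
The choice $\pE\mu=\mu(T)$ is feasible, and it stays feasible if each unknown is moved by at most $\varepsilon/(2n^{5m})$. So the ellipsoid method \cite{GLS} finds a feasible point in time polynomial in $n^m$, $\log(1/\varepsilon)$ and the bit length of the data. We will show that any feasible point reveals the next node:

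\begin{theorem}\label{sound}
There is an explicit $\varepsilon\ge\exp(-p^{-1}\log^{O(1)}n)$ such that every solution of (\ref{sdp}) satisfies
\[
|\pE x_d-x_d(T)|\le\tfrac14\qquad\text{and}\qquad\Big|\pE\sum_{i<d}y_{id}-\dep(d)\Big|\le\tfrac14.
\]
\end{theorem}

Theorem \ref{main} follows by solving (\ref{sdp}) and rounding, for $d=1,\dots,n$ in turn.

Fix $d$ and a solution $\pE$, and put $\Err(g)=\pE g-g(T)$. We will use only four properties of the solution. The first three concern polynomials of degree at most $2m$.
\begin{enumerate}
\item[(a)] $|\Err(g)|\le3\|g\|$.
\item[(b)] $\Err(g)=0$ if all indices in $g$ are less than $d$.
\item[(c)] $|\Err(\D g)|\le2\varepsilon\|g\|$.
\item[(d)] On polynomials of degree at most $m$ there is a positive semidefinite Hermitian form with
\[
\big|\langle g,g'\rangle-\pE[g\,\overline{g'}]\big|\le\varepsilon\|g\|\|g'\|.
\]
\end{enumerate}
The form in (d) is given by the matrix in (\ref{sdp}). We write $|g|_*=\langle g,g\rangle^{1/2}$ for its seminorm.

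\section{Signals and Scales}

The remaining objects appear only in the analysis. Define the scales
\[
\tau_k=m^{-5(3/2)^k},\qquad\theta_k=p\tau_k,
\]
and let $\ell$ be the first index with $\theta_\ell\le1/n$. Since $(3/2)^h\ge\log n$, we have $\ell\le h$. Also $\theta_\ell\ge n^{-3/2}$: for $\ell\ge1$ this follows from $\theta_\ell\ge\theta_{\ell-1}^{3/2}$, and for $\ell=0$ from $p\ge1/n$. With $K=9e^{26}$, let
\[
\Omega_k=\{w:\ |w|\le1-\theta_{k+1}/2,\ |1-w|\le3\theta_k\},\qquad
\Gamma_k=\{z:\ |z|=1-\theta_k,\ |1-z|\le K\theta_k\}.
\]

We consider sequences $f=(f(j))_{j\in\mathbb Z}$ of polynomials with $f(j)=0$ for $j\le0$. Put $\|f\|_\infty=\sup_j\|f(j)\|$. For $|w|<1$, define the filter
\[
(Q_wf)(j)=(1-|w|)\sum_{s\ge0}w^sf(j-s).
\]
It does not increase $\|\cdot\|_\infty$.

\begin{definition}
The \emph{signals of level $0$} are $f(j)=x_j$ and $f(j)=\frac1n\sum_{i<j}y_{ij}$. A \emph{signal of level $k+1$} is a pointwise product of between one and four sequences $Q_wf$, where in each factor $w\in\Omega_k$ and $f$ is a signal of level $k$.
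\end{definition}

A signal of level $k$ has $\|f\|_\infty\le1$ and degree at most $4^k$, and its conjugate is again a signal of level $k$. The polynomial $f(j)$ involves only indices up to $j$. For any bounded sequence $f$ of degree at most $2m$ with this last property, define
\[
\delta_f(j)=\Err(f(d+j)),\qquad L_f(z)=\sum_{j\ge0}\delta_f(j)z^j.
\]
By (a) and (b), $|\delta_f(j)|\le3\|f\|_\infty$, and $\delta_f(j)=0$ for $j<0$. Theorem \ref{sound} asks us to bound $L_f(0)$ at level $0$. The traces give us a bound at level $\ell$:

\begin{claim}\label{top}
If $f$ is a signal of level $\ell$ and $z\in\Gamma_\ell$, then $|L_f(z)|\le8\varepsilon n^{3m}$.
\end{claim}

\begin{proof}
Call $w$ \emph{admissible} if $|w|<1$ and $|1-w|^2\le\frac{p}{2m^2}(1-|w|)$. Every point of $\Omega_k$ is admissible because $36m^2\sqrt{\tau_k}\le1$, and $z$ is admissible because $2K^2m^2\tau_\ell\le1$. If $\zeta$ is a product of at most $m$ admissible numbers $w_e$, then $|1-\zeta|\le m\max_e|1-w_e|$ and $1-|\zeta|\ge\max_e(1-|w_e|)$. Hence
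\begin{equation}\label{horo}
|1-\zeta|^2\le\tfrac p2(1-|\zeta|).
\end{equation}

Now expand $\sum_{j\ge1}f(j)z^j$ using the definition of $f$. Each filter and each sum $\sum_{i<j}y_{ij}$ introduces one summation index. We get a constant in $(0,1]$ times a sum over tuples $(j_1,\dots,j_c)$ of positive integers, where $c\le2\cdot5^\ell\le m$. The tuples are constrained only by inequalities between their entries, and the outermost index $j_1$ is a largest entry. The summand is the product of $z^{j_1}$, a monomial indexed by the tuple, and one factor $w^{j_\alpha-j_\beta}$ with $j_\alpha\ge j_\beta$ for each filter.

Group the tuples by the relative order of their entries, including ties. There are at most $m^m$ groups. Within a group, a tuple is specified by its distinct values $v_1<\dots<v_a$, which are arbitrary, and its weight is $\prod_lz_l^{v_l-v_{l-1}}$ with $v_0=0$. Here $z_l$ is the product of $z$ and of those $w$ whose filter spans the $l$th gap. So the group sums to $z_1\cdots z_a\,Z(\nu;z_1,\dots,z_a)$ for some monomial $\nu$ of degree at most $4^\ell$.

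Each $z_l$ satisfies (\ref{horo}) and $|z_l|\le1-\theta_\ell$. By Lemma \ref{inverse}, $\sum_jf(j)z^j=\D g$ with
\[
\|g\|\le\big(4m/(p\theta_\ell)\big)^m\le n^{3m}.
\]
Applying $\Err$ and using (c) gives $|z^dL_f(z)|\le2\varepsilon n^{3m}$. Finally, $|z|^d\ge(1-1/n)^n\ge1/4$.
\end{proof}

The next lemma moves the bound down one level. Its proof is in Section \ref{sec:descent}.

\begin{lemma}\label{descent}
There is an absolute integer constant $A$ with the following property. Let $k<\ell$, let $\Lambda\ge3\log n$ be an integer, and suppose $\varepsilon\le e^{-A\Lambda}$. If $|L_F|\le e^{-31A\Lambda}$ on $\Gamma_{k+1}$ for every signal $F$ of level $k+1$, then $|L_f|\le e^{-\Lambda}$ on $\Gamma_k$ for every signal $f$ of level $k$.
\end{lemma}

We also need the Poisson inequality, which expresses the subharmonicity of $\log|W|$ (see \cite{R}).

\begin{fact}\label{poisson}
If $W$ is holomorphic on a neighborhood of the closed unit disk and $|z|<1$, then
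\[
\log|W(z)|\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-|z|^2}{|e^{\ii\omega}-z|^2}\log|W(e^{\ii\omega})|\,d\omega.
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{sound}]
Let
\[
\Lambda_0=\Big\lceil\frac{\pi}{\theta_0}\log\frac{12n}{\theta_0}\Big\rceil,\qquad\Lambda_k=(31A)^k\Lambda_0,
\]
and let $\varepsilon=3^{-\Lambda_\ell}/(8n^{3m})$. Since $\theta_0=pm^{-5}$ and $\ell=O(\log\log n)$, we have $\log(1/\varepsilon)\le p^{-1}\log^{O(1)}n$.

By Claim \ref{top}, $|L_f|\le e^{-\Lambda_\ell}$ on $\Gamma_\ell$ for every signal of level $\ell$. Applying Lemma \ref{descent} $\ell$ times, we get $|L_f|\le e^{-\Lambda_0}$ on $\Gamma_0$ for both signals of level $0$. On the whole circle $|z|=1-\theta_0$ we have $|L_f|\le3/\theta_0$. The arc $\Gamma_0$ contains all points of this circle with $|\arg z|\le\theta_0$. Fact \ref{poisson} for $W(z)=L_f((1-\theta_0)z)$, at the origin, gives
\[
\log|\delta_f(0)|\le\log\frac3{\theta_0}-\frac{\theta_0}{\pi}\Lambda_0\le-\log(4n).
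\]
For the two signals of level $0$, this gives the two required bounds.
\end{proof}

\section{Proof of Lemma \ref{descent}}\label{sec:descent}

Let $c_0=1/(16\pi(K+2)^2)$ and $A=\lceil81/c_0\rceil$. Write
\[
\theta=\theta_k,\qquad b=\theta_{k+1},\qquad r=1-b,\qquad N=A\Lambda.
\]
Then $b\le\theta\le1/2$. Since $e^\Lambda\ge n^3$, the number $e^\Lambda$ exceeds $1/b$ and any given absolute constant.

Fix a signal $f$ of level $k$. Consider the negative binomial distribution
\[
\kappa(s)=b^{N+1}\binom{s+N}{N}r^s,\qquad\sum_{s\ge0}\kappa(s)\rho^s=\Big(\frac{b}{1-r\rho}\Big)^{N+1}.
\]
Convolution with $\kappa$ is the operator $Q_r^{N+1}$. For $|\omega|\le\theta$, define the part of $f$ near frequency $\omega$ by
\[
f_\omega(j)=\sum_{s\ge0}\kappa(s)e^{\ii\omega s}f(j-s).
\]
Then $\|f_\omega\|_\infty\le1$. Assign frequency $\omega$ to $f_\omega$ and frequency $-\omega$ to $\overline{f_\omega}$. A \emph{slow product} is a pointwise product of between one and four such sequences whose frequencies sum to at most $b$ in absolute value.

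\begin{claim}\label{slow}
If $F$ is a slow product and $t$ is an integer with $0\le t\le12N/b$, then $|\delta_F(t)|\le e^{-N}$.
\end{claim}

\begin{proof}
We show that $|L_F|\le e^{-25N}$ on the whole circle $|z|=r$. Cauchy's estimate then gives $|\delta_F(t)|\le r^{-t}e^{-25N}\le e^{2bt-25N}\le e^{-N}$.

First consider $z\in\Gamma_{k+1}$. Let $w_0=re^{\ii\omega}$, and let $w$ be uniform on the circle $|w-w_0|=b/2$, which lies in $\Omega_k$. Expanding $w^{s+N}$ around $w_0$ shows that $\binom{s+N}{N}w_0^s=\E_w[w^{s+N}(w-w_0)^{-N}]$. Therefore
\[
f_\omega=\E_w\Big[\frac{b^{N+1}w^N}{(w-w_0)^N(1-|w|)}\;Q_wf\Big],
\]
and the scalar in the brackets has absolute value at most $2^{N+1}$. So $F$ is an average of signals of level $k+1$, each multiplied by a scalar of absolute value at most $16^{N+1}\le e^{6N}$. The hypothesis of the lemma gives $|L_F(z)|\le e^{6N-31N}=e^{-25N}$.

On the rest of the circle we use smoothness. Let $(\nabla g)(j)=g(j)-g(j-1)$. Since $(\nabla Q_rg)(j)=b\,\big(g(j)-(Q_rg)(j-1)\big)$, the operator $\nabla Q_r$ has norm at most $2b$. Also
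\[
f_\omega(j)=e^{\ii\omega j}\,(Q_r^{N+1}g)(j),\qquad\text{where }g(j)=e^{-\ii\omega j}f(j).
\]
The operators $\nabla$ and $Q_r$ commute, so $\|\nabla^lQ_r^{N+1}g\|_\infty\le(2b)^l$ for $0\le l\le N$. Thus $F$ is a product of at most four sequences with this property and one sequence $e^{\ii\sigma j}$ with $|\sigma|\le b$. The $l$th differences of $e^{\ii\sigma j}$ are at most $b^l$ in absolute value. The Leibniz rule
\[
\|\nabla^L(gg')\|_\infty\le\sum_{l=0}^L\binom Ll\|\nabla^lg\|_\infty\|\nabla^{L-l}g'\|_\infty
\]
now gives $\|\nabla^NF\|_\infty\le(9b)^N$. Because $\delta_F$ vanishes on the negative integers, $(1-z)^NL_F(z)=L_{\nabla^NF}(z)$. So for $|z|=r$ and $|1-z|>Kb$,
\[
|L_F(z)|\le\frac3b\Big(\frac9K\Big)^N=\frac3b\,e^{-26N}\le e^{-25N}.\qedhere
\]
\end{proof}

Next we pass from the products to their factors. This is the only place where positive semidefiniteness is used.

\begin{claim}\label{phase}
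For each integer $t$ with $0\le t\le12N/b$, the set of $\omega\in[-\theta,\theta]$ with $|\delta_{f_\omega}(t)|\le21e^{-N/10}/b$ has measure at least $\theta/4$.
\end{claim}

\begin{proof}
Put $\alpha=e^{-N/10}$, $P_\omega=f_\omega(d+t)$ and $X_\omega=P_\omega(T)$. We must bound $\Err(P_\omega)=\pE P_\omega-X_\omega$. We have $\|P_\omega\|\le1$, $\deg P_\omega\le m/2$ and $\varepsilon\le\alpha^{10}$. Suppose $g$ and $g'$ are each products of at most two of the $P_\omega$ and $\overline{P_\omega}$, and that $g\overline{g'}$ is either $1$ or the value at $d+t$ of a slow product. Then Claim \ref{slow} and (d) give
\begin{equation}\label{gram}
\big|\langle g,g'\rangle-g(T)\overline{g'(T)}\big|\le2\alpha^{10}.
\end{equation}
Let $S=\{\omega\in[-\theta,\theta]:|X_\omega|<\alpha\}$.

\emph{Case 1: $S$ has measure at least $\theta/4$.} For $\omega\in S$, (\ref{gram}) gives $|P_\omega|_*^2\le3\alpha^2$, while $|1|_*^2\le2$. By (d) and Cauchy--Schwarz, $|\pE P_\omega|\le\sqrt6\,\alpha+\varepsilon$. So $|\Err(P_\omega)|\le5\alpha$ on $S$.

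\emph{Case 2: $S$ has measure less than $\theta/4$.} For each $s\in[0,\theta]$ we can choose $\omega\in[-\theta,0]$ such that neither $\omega$ nor $\omega+s$ lies in $S$. With this choice, define
\[
H_s=\frac{P_{\omega+s}\,\overline{P_\omega}}{X_{\omega+s}\,\overline{X_\omega}}.
\]
The numerator has total frequency $s$, the denominator is a number of absolute value at least $\alpha^2$, and $H_s(T)=1$. If $|s-s'|\le b$, then (\ref{gram}) shows that all four inner products among $H_s$ and $H_{s'}$ are within $2\alpha^6$ of $1$. Hence $|H_s-H_{s'}|_*^2\le8\alpha^6$. In the same way $|H_0-1|_*^2\le8\alpha^6$. We can go from $1$ to $H_s$ in at most $\theta/b+2\le3/b$ such steps, so
\[
|H_s-1|_*\le9\alpha^3/b\qquad\text{for all }s\in[0,\theta].
\]
The product $P_s\overline{H_s}$ has total frequency zero, so (\ref{gram}) gives $|\langle P_s,H_s\rangle-X_s|\le2\alpha^8$. It also gives $|P_s|_*\le2$. Therefore, for every $s\in[0,\theta]$,
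\[
|\pE P_s-X_s|\le\varepsilon+|\langle P_s,1-H_s\rangle|+2\alpha^8\le\alpha^{10}+18\alpha^3/b+2\alpha^8\le21\alpha/b.\qedhere
\]
\end{proof}

We can now finish the proof of the lemma. Suppose that $|L_f(z_0)|>e^{-\Lambda}$ for some $z_0\in\Gamma_k$. For integers $t\ge0$, define the polynomial
\[
W_t(z)=\sum_{j=0}^t\delta_f(j)\,\kappa(t-j)\,z^j.
\]
It satisfies $|W_t|\le3$ on the closed unit disk. Since $\delta_f$ vanishes on the negative integers,
\begin{equation}\label{boundary}
\delta_{f_\omega}(t)=e^{\ii\omega t}\,W_t(e^{-\ii\omega}).
\end{equation}

We first find a $t$ for which $W_t$ is large at an interior point. Let $\rho=1-b/A$ and $z_1=z_0/\rho$. Then $|z_1|\le1-\theta/2$ and $|1-z_1|\le(K+1)\theta$. Using $1-r\rho\le b(1+1/A)$, we have
\[
\Big|\sum_{t\ge0}W_t(z_1)\rho^t\Big|=|L_f(z_0)|\Big(\frac b{1-r\rho}\Big)^{N+1}\ge e^{-\Lambda}e^{-(N+1)/A}\ge e^{-3\Lambda}.
\]
Since $\sum_t\rho^{t/2}\le2A/b\le e^{2\Lambda}$, some $t$ satisfies $|W_t(z_1)|\rho^{t/2}\ge e^{-5\Lambda}$. For this $t$,
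\begin{equation}\label{large}
\log|W_t(z_1)|\ge-5\Lambda.
\end{equation}
Moreover $e^{-bt/(2A)}\ge\rho^{t/2}\ge e^{-5\Lambda}/3\ge e^{-6\Lambda}$, so $t\le12N/b$.

Thus Claim \ref{phase} applies. With (\ref{boundary}), it shows that $\log|W_t(e^{-\ii\omega})|\le2\Lambda-N/10<0$ for all $\omega$ in a subset of $[-\theta,\theta]$ of measure at least $\theta/4$. For $|\omega|\le\theta$ we have
\[
\frac{1-|z_1|^2}{|e^{-\ii\omega}-z_1|^2}\ge\frac{\theta/2}{(K+2)^2\theta^2},
\]
so this subset carries weight at least $c_0$ in Fact \ref{poisson}. We conclude that
\[
\log|W_t(z_1)|\le\log3+c_0\big(2\Lambda-N/10\big)\le3\Lambda-8.1\Lambda<-5\Lambda.
\]
This contradicts (\ref{large}), and the lemma is proved.\qed

\section{Open Question}

Is an unknown shape any harder to learn than an unknown string? Labeled paths are trees, so a polynomial bound in Theorem \ref{main} would give one for strings. We do not know a reduction in the other direction. Our proof extends to trees because it needs only polynomials of polylogarithmic degree in the depths, and a general string algorithm need not have this form. It would be interesting to know whether the two trace complexities are polynomially related.

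\end{document}
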